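\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\hX}{\widehat X}
\newcommand{\tV}{\widetilde V}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}[1]{\smallskip\noindent\textit{Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{The Spectrum of the Wrapped 4D Supermembrane:\\ General Central Charges, Weyl Law and Cutoff Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the regularized light cone hamiltonian of the 11D supermembrane wrapped on a torus. The main example is the 4D model on $T^6\times S^1$ of Garc\'\i a del Moral, Pe\~na and Restuccia. The fields are truncated to an arbitrary finite dimensional space of real-analytic functions, and the bracket is kept exact. We prove that any nonzero central charge makes the gauge fixed potential dominate a harmonic oscillator, so that the resolvent is compact. The genus and the radii are arbitrary and no minimal immersion is assumed. If the central charge matrix has rank at least four, as it does in 4D, the gauge fixing term can be dropped. With the $d$ lowest modes per field, $d$ large, the number of eigenvalues below $\mathcal E$ is asymptotic to a constant times $\mathcal E^{27d/4}$, and we give the constant. Finally, the best oscillator constant decays at least exponentially with the cutoff in every genus, and for the genus one model we prove an exponential lower bound as well. The oscillator bound therefore fails in the exact theory, contrary to a published claim.
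\end{abstract}

\section{Introduction}

The supermembrane with central charges is one of the few sectors of M-theory whose quantization can be studied with spectral theory. In 11D Minkowski space the regularized supermembrane \cite{dwhn} has spectrum $[0,\infty)$ \cite{dwln}, because it can grow string-like spikes at no cost. De Wit, Peeters and Plefka argued that winding does not remove the spikes \cite{dwpp}. Nevertheless, a discrete spectrum was obtained in \cite{bgr03} for a regularization of the membrane irreducibly wrapped on $T^2$. The construction was extended to genus $g$ surfaces holomorphically immersed in $T^{2g}$ in \cite{bellorin}. Garc\'\i a del Moral, Pe\~na and Restuccia \cite{mim,joselen} took it to four dimensions, with $g=3$ and target $M_4\times T^6\times S^1$. Their main spectral statement is that the truncated potential obeys
\begin{equation}\label{osc}
V(x)\ge M|x|^2,\qquad M>0,
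\end{equation}
and hence that the resolvent is compact. They expect discreteness to persist without the cutoff.

Three questions have remained open. The first is the validity of (\ref{osc}) in higher genus. The argument of \cite{joselen} assumes that the minimum of $V/|x|^2$ along a ray depends continuously on the ray. This can fail. The potential $x^2+y^2(1+x)^2$, taken from \cite{bgr11}, vanishes only at the origin and has a positive definite quadratic part, yet it is constant on the line $x=-1$. The closest result that deals with this difficulty is Theorem 6 of Boulton, Garc\'\i a del Moral and Restuccia \cite{bgr11}. It gives (\ref{osc}), with an unspecified constant, for the ``top-down'' Fourier truncation of a genus one membrane on $T^2$, in a gauge special to the torus.

The second question is the distribution of the eigenvalues. Comparison with an oscillator shows that the heat kernel has finite trace \cite{br}, but it gives only an upper bound on the number of states.

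The third is the dependence of $M$ on the cutoff. A bound independent of the cutoff is asserted in Theorem 1 of \cite{bgr08}, and is used in \cite{bgr11} as evidence for discreteness in the continuum. Convergence of the spectrum itself is known only in the semiclassical approximation \cite{glr}.

Our aim is to address these questions for the top-down truncation. Section 2 describes the model, and section 3 relates the central charge to the level sets of an analytic function. Section 4 proves (\ref{osc}) for every genus, every nonzero central charge and every analytic truncation. Section 5 gives the leading eigenvalue asymptotics. Section 6 shows that $M$ is exponentially small in the cutoff, which disproves Theorem 1 of \cite{bgr08}. We make no claim about the $SU(N)$ regularization or about the spectrum of the untruncated quantum theory.

\section{D=11 Supermembrane with central charges on a $M_{11-l}\times T^l$ target manifold}

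Let $\Sigma$ be a compact connected Riemann surface of genus $g\ge1$. We give it a real-analytic metric with area density $\sqrt W$, for instance the one induced by a minimal immersion when there is one. We write $\langle u\rangle$ for the average of $u$ over $\Sigma$, and
\[
\|u\|^2=\langle u^2\rangle,\qquad \{u,v\}=\frac{\epsilon^{ab}}{\sqrt W}\,\partial_au\,\partial_bv .
\]
In the light cone gauge the bosonic potential is $\frac14\sum_{I,J}\|\{X^I,X^J\}\|^2$, with $I,J=1,\dots,9$ \cite{dwhn}. The first $l\le8$ coordinates take values in circles of radii $R^r$. In a given winding sector
\begin{equation}
dX^I=d\hX^I+dA^I .
\end{equation}
Here $d\hX^r$, $r\le l$, is a fixed harmonic one-form with periods in $2\pi R^r\mathbb Z$, and $d\hX^I=0$ for $I>l$. The $A^I$ are single valued. We remove the centre of mass by setting $\langle A^I\rangle=0$, and we write $x=(A^1,\dots,A^9)$ and $|x|^2=\sum_I\|A^I\|^2$. The central charge matrix
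\begin{equation}
Z^{IJ}=\int_\Sigma dX^I\wedge dX^J=\int_\Sigma d\hX^I\wedge d\hX^J
\end{equation}
does not depend on $x$.

As in \cite{joselen}, we allow a gauge fixing term of Coulomb type on the first $l_0\le l$ circles:
\begin{equation}\label{V}
V(x)=\frac14\sum_{I,J}\|\{X^I,X^J\}\|^2+\frac\kappa2\|G(x)\|^2,\qquad
G(x)=\sum_{r\le l_0}\{\hX^r,A^r\},\qquad\kappa\ge0 .
\end{equation}
Our only topological assumption is
\begin{equation}\label{C}
\operatorname{rank}Z\ge4,\qquad\text{or}\qquad \kappa>0\ \text{ and }\ Z^{rs}\ne0\ \text{ for some } r,s\le l_0 .
\end{equation}
With $\kappa>0$ and $l_0=l$ this is just $Z\ne0$. The model of \cite{mim,joselen} has $g=3$, $l=7$, $l_0=6$ and $Z^{rs}\propto R^rR^s\omega^{rs}$ on $T^6$, with $\omega$ symplectic. It satisfies (\ref{C}) for every $\kappa\ge0$ and every winding on the remaining $S^1$, so that circle needs no separate treatment.

The symplectic Yang--Mills form of the theory uses the potential with the background subtracted,
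\begin{equation}
\tV(x)=\frac14\sum_{I,J}\|\{X^I,X^J\}-\{\hX^I,\hX^J\}\|^2+\frac\kappa2\|G(x)\|^2 .
\end{equation}
By the triangle inequality,
\begin{equation}\label{tri}
\big|V^{1/2}-\tV^{1/2}\big|\le V(0)^{1/2}.
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line.

\section{Level loops and the central charge}

Let $f$ be a nonconstant real-analytic function on $\Sigma$. Each level set of $f$ is a finite graph with analytic edges, and is a deformation retract of one of its neighbourhoods \cite{loj}. We call a closed path along the edges a \emph{level loop} of $f$. We need three facts.

\st{(a)} \emph{An analytic one-form $\eta$ with $\eta\wedge df=0$ vanishes along every level loop of $f$.}

\st{(b)} \emph{If two closed one-forms $\eta,\eta'$ have zero period on every level loop of $f$, then $\int_\Sigma\eta\wedge\eta'=0$.}

\st{(c)} \emph{Let $\varphi$ be a nonconstant holomorphic function on a connected complex manifold $U$ of dimension two. Let $\gamma_0\subset U$ be a closed curve on which $\varphi$ is constant. Let $\omega_j,\eta_j$ be closed holomorphic one-forms on $U$ such that}
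\[
\oint_{\gamma_0}\omega_j=0,\qquad \omega_j\to d\varphi,\qquad \omega_j\wedge\eta_j\to0,
\]
\emph{the limits being locally uniform. Then $\oint_{\gamma_0}\eta_j\to0$.}

\medskip
In (c) no bound on $\eta_j$ is assumed, and $\gamma_0$ may run through degenerate critical points of $\varphi$. Both features are needed in section 4.

\pf{(a)} Away from isolated points of an edge there are analytic coordinates $(u,v)$ in which the edge is $v=0$ and $f=\mathrm{const}\pm v^k$. Then $v^{k-1}\eta\wedge dv=0$, so $\eta\wedge dv=0$. Hence $\eta$ vanishes along $v=0$. \eop

\pf{(b)} The form $\eta$ is exact on a neighbourhood of each level set. By compactness there are regular values $t_0<\dots<t_k$, with $t_0<\min f$ and $t_k>\max f$, such that $\eta=du_i$ near $\Sigma_i=f^{-1}([t_{i-1},t_i])$. Stokes' theorem gives
\[
\int_\Sigma\eta\wedge\eta'=\sum_i\oint_{\partial\Sigma_i}u_i\,\eta' .
\]
Each circle $\gamma\subset f^{-1}(t_i)$ occurs twice, with opposite orientations, and $u_i-u_{i+1}$ is constant on it. Its contribution is therefore a multiple of $\oint_\gamma\eta'=0$. \eop

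\pf{(c)} We may assume $\varphi=0$ on $\gamma_0$. We first move a multiple of $\gamma_0$ into a regular fibre of $\varphi$.

We use the Milnor--L\^e fibration theorem \cite{milnor,le} in the following form. Every point of $\varphi^{-1}(0)$ is the centre of arbitrarily small closed coordinate balls $B$ such that, for all small punctured discs $D^*$ around $0$, the map $\varphi:B\cap\varphi^{-1}(D^*)\to D^*$ has no critical points and is a locally trivial fibration. The fibre is a compact manifold with boundary. The total space is homotopy equivalent to the complement of a link in $S^3$, so it is connected.

Cut $\gamma_0$ at points $q_0,\dots,q_\nu=q_0$ so that the arc from $q_{i-1}$ to $q_i$ lies in the interior of such a ball $B_i$, with indices taken modulo $\nu$. Through $q_i$ take a small holomorphic disc $\Delta_i\subset B_i\cap B_{i+1}$ on which $\varphi=z^{k_i}$ in a suitable coordinate $z$. After shrinking, one $D^*$ serves for all the balls, and each $\Delta_i\setminus\{q_i\}\to D^*$ is a finite covering.

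The connected components of the fibres $B_i\cap\varphi^{-1}(t)$, $t\in D^*$, form a covering space of $D^*$. It is connected, because the total space is. Assigning to a point of $\Delta_i\setminus\{q_i\}$ the component that contains it is a morphism of coverings with connected target, so it is onto. Thus every component of $B_i\cap\varphi^{-1}(t)$ meets $\Delta_i$.

Fix $t\in D^*$. Each point of $\Delta_{i-1}\cap\varphi^{-1}(t)$ can then be joined, inside $B_i\cap\varphi^{-1}(t)$, to a point of $\Delta_i\cap\varphi^{-1}(t)$. Choosing such paths and composing them gives a map of the finite set $\Delta_0\cap\varphi^{-1}(t)$ to itself. It has a periodic point, of period $k\ge1$ say. We obtain a closed curve $\gamma$, which we may smooth, along which $\varphi=t$ and $d\varphi\ne0$. A closed holomorphic form $\eta$ has a primitive $u_i$ on each $B_i$, and $u_i-u_{i+1}$ is constant on $\Delta_i$. Therefore
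\begin{equation}\label{per}
\oint_\gamma\eta=k\sum_i(u_i-u_{i+1})(q_i)=k\oint_{\gamma_0}\eta .
\end{equation}

We next deform $\gamma$ into a curve along which $\omega_j$ vanishes. Choose a smooth vector field $e$ near $\gamma$ with $d\varphi(e)=1$. Using any Riemannian metric, set $\Gamma(s,w)=\exp_{\gamma(s)}(we)$ for $s\in S^1$ and small $w\in\mathbb C$. By (\ref{per}), $\Gamma^*\omega_j$ has zero period. Hence $\Gamma^*\omega_j=d\varphi_j$, with $\varphi_j$ single valued and $\varphi_j\to\varphi\circ\Gamma-t$ with all derivatives. The limit vanishes at $w=0$, where its differential in $w$ is the identity. For large $j$, the implicit function theorem gives periodic functions $w_j(s)$, tending to zero in $C^1$, with $\varphi_j(s,w_j(s))=0$.

The closed curves $\gamma_j(s)=\Gamma(s,w_j(s))$ are homotopic to $\gamma$ and satisfy $\omega_j(\dot\gamma_j)=0$. Along them
\[
(\omega_j\wedge\eta_j)(e,\dot\gamma_j)=\omega_j(e)\,\eta_j(\dot\gamma_j).
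\]
The left side tends to $0$ and $\omega_j(e)$ tends to $1$, both uniformly. So $\eta_j(\dot\gamma_j)\to0$ uniformly, and $k\oint_{\gamma_0}\eta_j=\oint_{\gamma_j}\eta_j\to0$. \eop

\section{Discreteness of the spectrum}

Let $E$ be a space of real-analytic functions on $\Sigma$ with zero average, of finite dimension $d$. The standard choice is the span $E_N$ of the nonconstant eigenfunctions of the Laplacian with eigenvalue at most $N^2$. We restrict every $A^I$ to $E$ and evaluate (\ref{V}) without further approximation. This is the top-down truncation of \cite{bgr11}. The configuration space is $E^9\simeq\R^n$, $n=9d$, and the hamiltonian is
\begin{equation}\label{H}
H=-\tfrac12\Delta_x+V(x)+L(x)\qquad\text{on } L^2(\R^n;\mathbb C^q).
\end{equation}
Here $L$ is any continuous hermitian matrix function with
\begin{equation}\label{L}
|L(x)|\le C\big(1+|x|+V(x)^{1/2}\big).
\end{equation}
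The fermionic term is affine in $x$ and satisfies (\ref{L}), with $q=2^{8d}$. So does any hermitian ghost term affine in $x$. By (\ref{tri}), the replacement of $V$ by $\tV$ can also be absorbed into $L$. As in the gauge fixed treatment of \cite{joselen}, no constraint is imposed on the states. Under assumption (\ref{C}) the following hold for every $E$.

\st{i)} \emph{There is $M>0$ such that $V(x)\ge M|x|^2$ on $E^9$. In particular $\tV(x)\ge\frac M2|x|^2-V(0)$.}

\st{ii)} \emph{The operator $H$, defined by its quadratic form, is bounded below and has compact resolvent.}

\pf{i)} Since $Z\ne0$, the potential is bounded below by the positive constant $\frac14\sum\langle\{X^I,X^J\}\rangle^2$. If i) fails, there is therefore a sequence $x_j$ with $\rho_j=|x_j|\to\infty$ and $V(x_j)/\rho_j^2\to0$. We may assume $x_j/\rho_j\to a=(a^1,\dots,a^9)$, with $|a|=1$.

The functions in $E$ and the forms $d\hX^I$ extend holomorphically to one connected complexification $U$ of the real-analytic manifold $\Sigma$. The forms $dX_j^I$ and $dX_j^I\wedge dX_j^J$ lie in fixed finite dimensional spaces. On these, convergence in $L^2(\Sigma)$ implies locally uniform convergence on $U$. Thus, on $U$,
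\begin{equation}\label{lim}
\rho_j^{-1}dX_j^I\to da^I,\qquad \rho_j^{-1}\,dX_j^I\wedge dX_j^J\to0 .
\end{equation}
In particular $da^I\wedge da^J=0$. Let $f$ be a nonzero component of $a$. It is nonconstant, since its average is zero. For a level loop $\gamma$ of $f$ define $p(\gamma)\in\R^9$ by $p^I=\oint_\gamma d\hX^I$. We claim that
\begin{equation}\label{claim}
p(\gamma)\ne0\quad\Longrightarrow\quad a^I=\mu\,p^I(\gamma)\,f\ \text{ for all }I,\ \text{ with a constant }\mu\ne0 .
\end{equation}
Take $\xi\in\R^9$ orthogonal to $p(\gamma)$ and put $\varphi=\xi\cdot a$. By (a), $\varphi$ is constant on $\gamma$. Suppose that $\varphi$ is not constant on $\Sigma$. The forms $\omega_j=\rho_j^{-1}\xi\cdot dX_j$ have zero period on $\gamma$. By (\ref{lim}), statement (c) applies with $\eta_j=dX_j^I$. It gives $p^I=\oint_\gamma dX_j^I\to0$ for every $I$, contradicting $p\ne0$. So $\varphi$ is constant, and hence zero. This holds for all $\xi\perp p$, so $a$ takes its values in the line $\R p$. This is (\ref{claim}).

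Suppose that $\operatorname{rank}Z\ge4$, and let $P\subset\R^9$ be the span of all the $p(\gamma)$. By (b), $\xi_IZ^{IJ}\xi'_J=0$ for $\xi,\xi'\in P^\perp$. An antisymmetric form that vanishes on a hyperplane has rank at most two, so $\dim P\ge2$. By (\ref{claim}), $a$ then takes its values in two different lines through the origin. Hence $a=0$, a contradiction.

Suppose instead that $\kappa>0$ and $Z^{rs}\neq0$ for some $r,s\le l_0$. By (b) there is a level loop $\gamma$ with $\sum_{r\le l_0}(p^r)^2>0$. Since $\kappa>0$, we have $G(a)=\lim G(x_j)/\rho_j=0$. By (\ref{claim}) this says that $\eta\wedge df=0$, where $\eta=\sum_{r\le l_0}p^r\,d\hX^r$. Then (a) gives $0=\oint_\gamma\eta=\sum_{r\le l_0}(p^r)^2$, again a contradiction. \eop

\pf{ii)} By i) and (\ref{L}), $|L|\le\delta V+C_\delta$ for every $0<\delta<1$. With $H_b=-\frac12\Delta_x+bV$, the quadratic forms therefore satisfy
\begin{equation}\label{sand}
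H_{1-\delta}-C_\delta\le H\le H_{1+\delta}+C_\delta .
\end{equation}
By i), the left side dominates a shifted harmonic oscillator, and the min-max principle gives the result. This last step is the comparison used in \cite{bgr03,bgr11}. \eop

Assumption (\ref{C}) cannot be dropped. To see this, consider the \emph{torus model}: $\Sigma=(\R/2\pi\mathbb Z)^2$ is flat, $\sqrt W=1$, $l=l_0=2$ and $\hX^r=\sigma^r$. Here $Z$ has rank two, and if $\kappa=0$ then $V$ is constant along the line $A^1=t\cos\sigma^2$. If we put $d\hX^2=0$ instead, so that $Z=0$, then $V$ vanishes along $X^9=t\cos\sigma^1$ for every $\kappa$.

It also matters that the bracket is exact. In \cite{mim,joselen} the bound is asserted with no requirement on the truncated structure constants other than convergence. In that generality it fails already in genus one. In the torus model let $N\ge4$, choose an integer $k$ with $\sqrt2\,k\le N<\sqrt5\,k$, and put $u=k\sigma^1$, $v=k\sigma^2$. The fields
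\[
A^1=-\tfrac2k\sin u\cos v,\qquad A^2=-\tfrac2k\cos u\sin v,\qquad X^9=t(\cos u+\cos v)
\]
lie in $E_N$ and satisfy $G=0$. One finds
\[
\{X^1,X^9\}=kt(\cos u\sin2v-\cos2u\sin v),
\]
and $-\{X^2,X^9\}$ is the same with $u$ and $v$ exchanged. Both brackets are orthogonal to $E_N$. If all three indices of the structure constants are restricted to $E_N$, the potential is therefore independent of $t$.

\section{Growth of the eigenvalues}

Let $\mathcal N(\mathcal E)$ be the number of eigenvalues of $H$ below $\mathcal E$, counted with multiplicity. The oscillator bound gives $\mathcal N(\mathcal E)=O(\mathcal E^{n})$. To find the true growth, define
\[
V_0(x)=\frac14\sum_{I,J}\|\{A^I,A^J\}\|^2,\qquad
m=\max_{0\ne f\in E}\ \dim\{u\in E:\{f,u\}=0\}.
\]

\st{iii)} \emph{Assume (\ref{C}) and $16m<7d$. Then $\mathcal I=\int_{\R^n}e^{-V_0}dx$ is finite, and}
\begin{equation}\label{weyl}
\mathcal N(\mathcal E)\sim\frac{q\,\mathcal I}{(2\pi)^{n/2}\,\Gamma(1+3n/4)}\ \mathcal E^{3n/4},\qquad \mathcal E\to\infty,\qquad n=9d .
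\end{equation}
\emph{The condition $16m<7d$ holds for $E=E_N$ whenever $N$ is large enough.}

\medskip
We use the heat trace and Karamata's Tauberian theorem, as Simon did for potentials with valleys \cite{simon83}. What has to be shown is that the valleys of $V_0$ do not contribute. For $SU(N)$, the analogue of $\mathcal I<\infty$ is due to Austing and Wheater \cite{aw}.

\pf{iii)} By (\ref{sand}) with $\delta\to0$ and by Karamata's theorem, it is enough to show for each $b>0$ that the scalar operator $H_b$ satisfies
\begin{equation}\label{heat}
\lim_{t\to0}\ t^{3n/4}\Tr e^{-tH_b}=(2\pi)^{-n/2}\,b^{-n/4}\,\mathcal I .
\end{equation}
Put $s=t^{1/4}$, $\hbar=s^3$ and $x=y/s$. Then $tH_b$ is unitarily equivalent to $-\frac12\hbar^2\Delta_y+bV_s(y)$, where
\[
V_s(y)=\frac14\sum_{I,J}\|\{Y^I,Y^J\}\|^2+\frac{\kappa s^2}2\|G(y)\|^2,\qquad Y^I=s\hX^I+y^I .
\]
Let $g_\hbar$ be the Gaussian probability density with variance $\hbar/2$ in each variable. The coherent state and Golden--Thompson inequalities \cite{simon80} read
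\begin{equation}\label{GT}
e^{-n\hbar/4}\int e^{-b\,g_\hbar*V_s}\,dy\ \le\ (2\pi)^{n/2}\hbar^n\Tr e^{-tH_b}\ \le\ \int e^{-bV_s}\,dy .
\end{equation}
Both $V_s$ and $g_\hbar*V_s$ tend to $V_0$ locally uniformly as $s\to0$. By Fatou's lemma, the lower limit of the left side is at least $\int e^{-bV_0}=b^{-n/4}\mathcal I$. It remains to bound the tail of the right side uniformly in $0\le s\le1$.

For $\|f\|=1$, the map $u\mapsto\{f,u\}$ on $E$ has rank at least $d-m$. By compactness, its $d-m$ largest singular values are at least $2c$, with $c>0$ independent of $f$. Consider the region in which a given component $y^I$ has the largest norm, $\rho=\|y^I\|$. The map $u\mapsto\rho^{-1}\{Y^I,u\}$ differs from $u\mapsto\{y^I/\rho,u\}$ by $O(1/\rho)$. For large $\rho$ it thus has $d-m$ singular values $\tau_i\ge c$. In the corresponding orthonormal coordinates $u_i$ of $y^J$,
\[
\|\{Y^I,Y^J\}\|^2\ge\sum_{i\le d-m}(\rho\,\tau_iu_i+w_i)^2,
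\]
where the $w_i$ do not depend on $y^J$. The integral of $\exp(-\frac b2\|\{Y^I,Y^J\}\|^2)$ over $\|y^J\|\le\rho$ is therefore at most $C\rho^{m}\rho^{-(d-m)}$. Now $V_s\ge\frac12\sum_{J\ne I}\|\{Y^I,Y^J\}\|^2$, and there are eight values of $J$. For large $R$ we obtain
\[
\int_{\max_I\|y^I\|>R}e^{-bV_s}\,dy\le C\int_R^\infty\rho^{\,d-1}\rho^{\,8(2m-d)}\,d\rho\le C R^{16m-7d}.
\]
This proves $\mathcal I<\infty$ and (\ref{heat}).

Finally let $E=E_N$, and let $f$ attain the maximum $m$. Near a point where $df\ne0$, every $u$ with $\{f,u\}=0$ is a function of $f$ alone. Together with the constants, these $u$ form a space of dimension $m+1$. Some nonzero $u\in E_N\oplus\R$ therefore vanishes to order at least $m$ at that point.

We bound this order by the standard argument of \cite{df,lin}. The function $\cosh(\tau\sqrt{-\Delta_\Sigma})\,u$ is harmonic on $\Sigma\times(-1,1)$. By analytic elliptic regularity, $u$ extends to a complex neighbourhood of $\Sigma$ that is independent of $N$, with $|u|\le S=Ce^N\|u\|$. The Schwarz lemma gives $|u|\le2^{-m}S$ on a complex ball of fixed radius. The three circles theorem along a chain of balls then gives $\|u\|\le2^{-cm}S$. Hence $m\le CN$, whereas $d\ge cN^2$ by Weyl's law on $\Sigma$. \eop

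\section{Dependence on the cutoff}

Let $M_N$ be the best constant in i) for $E=E_N$.

\st{iv)} \emph{Let $Z\ne0$, with any genus and any $\kappa$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $N$, some $x\in E_N^9$ satisfies}
\[
\tV(x)\le\varepsilon,\qquad \|X^9\|\ge e^{cN}.
\]
\emph{In particular $M_N\le Ce^{-2cN}$.}

\medskip
In the setting of \cite{bgr08,bgr11} we also have a bound in the opposite direction. That setting is the torus model with $\kappa=0$, in the gauge
\begin{equation}\label{gauge}
\partial_2A^1=0,\qquad \oint A^2\,d\sigma^2=0\quad\text{for all }\sigma^1 .
\end{equation}

\st{v)} \emph{Let $K_N$ be the best constant in $\tV\ge K_N\sum_I\|\nabla A^I\|^2$ for fields in $E_N$ that obey (\ref{gauge}). Then, for all integers $N\ge1$,}
\begin{equation}\label{two}
\frac{2^{-32N}}{6N^2}\le K_N\le Ce^{-cN}.
\end{equation}

The configurations in iv) are the spikes of \cite{dwpp}. The point is that they can be built from finitely many modes, compatibly with the gauge conditions, and with exponentially small errors.

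\pf{iv)} Let $r$ run over the circles with $d\hX^r\ne0$. Put $\theta^r=\hX^r/R^r\in\R/2\pi\mathbb Z$, normalized to vanish at one point $\sigma_0\in\Sigma$. Fix $0<\delta\le\pi/4$ and define $\beta\in(0,1)$ by $e^{-\beta}=\cos^2(\delta/2)$.

On the circle, let $\alpha(\theta)$ be $0$ for $|\theta|\le2\delta$ and $\pi/(\pi-2\delta)$ elsewhere. It has mean one. Let $\alpha_k$ be its convolution with the kernel $c_k\cos^{2k}(\theta/2)$, normalized to mean one, so that $c_k=4^k/\binom{2k}k\le2k+1$. Then $\alpha_k$ is a trigonometric polynomial of degree at most $k$ and mean one. It tends to $\alpha$ except at $\pm2\delta$, and
\begin{equation}\label{alpha}
0\le\alpha_k\le2,\qquad \alpha_k(\theta)\le(2k+1)e^{-\beta k}\quad\text{for }|\theta|\le\delta .
\end{equation}
Define a configuration by
\begin{equation}\label{spike}
dX^r=\alpha_k(\theta^r)\,d\hX^r,\qquad X^9=e^{\beta k/2}\big(f_k-\langle f_k\rangle\big),\qquad f_k=\prod_r\cos^{2k}(\theta^r/2),
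\end{equation}
with all other fields zero. Each $A^r$ is a trigonometric polynomial in $\theta^r$ alone, so $G=0$.

We have $|df_k|\le Ck$ everywhere, and $|df_k|\le Cke^{-\beta k}$ wherever some $|\theta^r|\ge\delta$. Together with (\ref{alpha}) this gives, on all of $\Sigma$,
\[
|\{X^r,X^9\}|=e^{\beta k/2}\alpha_k(\theta^r)\,|\{\hX^r,f_k\}|\le Ck^2e^{-\beta k/2}.
\]
The other nonzero brackets are $\{X^r,X^s\}=\alpha_k(\theta^r)\alpha_k(\theta^s)\{\hX^r,\hX^s\}$. The level sets of $\theta^r$ have zero area. By dominated convergence, these brackets tend to $\{\hX^r,\hX^s\}$ in $L^2$ when first $k\to\infty$ and then $\delta\to0$. We can thus fix $\delta$ so that $\tV\le\varepsilon/2$ for all large $k$. On the other hand, $f_k\ge\frac12$ on a disc of radius $c/k$ around $\sigma_0$, and $\langle f_k\rangle\to0$. Hence $\|X^9\|\ge c\,e^{\beta k/2}/k$.

It remains to truncate. Let $\Pi_N$ be the orthogonal projection onto $E_N\oplus\R$. Suppose that $u$ is holomorphic and bounded by $S$ on a fixed complex neighbourhood of $\Sigma$. Cauchy's estimates on $j$ nested neighbourhoods give $\|\Delta_\Sigma^ju\|\le(C_0j)^{2j}S$. So, for $j\ge2$,
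\[
\|\Delta_\Sigma^2(u-\Pi_Nu)\|\le N^4(C_0j/N)^{2j}S .
\]
With $j=\lfloor N/(eC_0)\rfloor$, Sobolev's inequality gives $\|u-\Pi_Nu\|_{C^1}\le CSe^{-c_1N}$. For $u=A^r$ and $u=f_k$ we may take $S=e^{C_1k}$. Choose $k=\lfloor c_1N/(C_1+1)\rfloor$. Projection then changes $A^r$ and $f_k$ by $O(e^{-k})$ in $C^1$. It changes $X^9$, $G$ and every bracket by $O(ke^{\beta k/2-k})$, which tends to zero. The projected configuration has the stated properties, and the bound on $M_N$ follows from (\ref{tri}). \eop

\pf{v)} In the torus model, the configuration (\ref{spike}) with $k=\lfloor N/2\rfloor$ already lies in $E_N^9$, and it satisfies (\ref{gauge}). Since $\|\nabla X^9\|\ge\|X^9\|$, this gives the upper bound.

For the lower bound we use the Mahler measure $\exp\langle\log|P|\rangle$ of a trigonometric polynomial $P$. It is multiplicative and at most $\|P\|$. If $P$ has degree at most $N$ in each angle, it is at least $2^{-4N}\|P\|_\infty$ \cite{mahler}. For two such polynomials, therefore,
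\begin{equation}\label{prod}
\|P\|_\infty\|P'\|_\infty\le Q\,\|PP'\|,\qquad Q=2^{8N}.
\end{equation}
Put $P_1=1+\partial_1A^1$ and $P_2=1+\partial_2A^2$. Both have mean one, so $\|P_r\|_\infty\ge1$. In the gauge (\ref{gauge}) every mode of $A^2$ depends on $\sigma^2$, so
\begin{equation}\label{d1}
\|\partial_1A^2\|\le N\|\partial_2A^2\|\le N\|P_2\|_\infty .
\end{equation}
The curvature is $\mathcal F=\{X^1,X^2\}-1=\partial_1A^1+P_1\partial_2A^2$, and its two terms are orthogonal. By (\ref{prod}) and (\ref{d1}),
\[
\|\nabla A^1\|^2+\|\nabla A^2\|^2\le(1+N^2)\,Q^2\,\|\mathcal F\|^2 .
\]
For $f=X^I$, $I\ge3$, put
\[
u=\{X^1,f\}=P_1\partial_2f,\qquad v=\{f,X^2\}=P_2\partial_1f-\partial_1A^2\,\partial_2f .
\]
By (\ref{prod}), $\|\partial_2f\|_\infty\le Q\|u\|$. Using (\ref{prod}) and (\ref{d1}) again,
\[
\|P_2\|_\infty\|\partial_1f\|_\infty\le Q\,\big(\|v\|+N\|P_2\|_\infty\,Q\|u\|\big).
\]
Hence $\|\partial_1f\|\le Q\|v\|+NQ^2\|u\|$, and $\|\nabla f\|^2\le3N^2Q^4(\|u\|^2+\|v\|^2)$. Finally $2\tV\ge\|\mathcal F\|^2+\sum_{I\ge3}(\|u\|^2+\|v\|^2)$. Summing, we get $\sum_I\|\nabla A^I\|^2\le6N^2Q^4\,\tV$. \eop

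Theorem 1 of \cite{bgr08} implies $\tV\ge c\,\|\nabla X^9\|^2$ for all smooth fields in the gauge (\ref{gauge}), with a single $c>0$. The trigonometric polynomials (\ref{spike}) are counterexamples.

\section{Physical properties}

At a finite cutoff, confinement of the membrane has a topological origin. A valley running to infinity would single out a function $f$ on $\Sigma$ along whose level curves the membrane collapses to a string. By (b), a nonzero central charge forces one of those curves to wind around the target torus, and (c) shows that finitely many analytic modes cannot undo this. Supersymmetry of the vacuum, a calibration and isotropy of the torus play no role. The result therefore holds at all values of the radii and in sectors that are not BPS. At a fixed metric on $\Sigma$, multiplying all the radii by $\lambda$ multiplies $M$ by $\lambda^2$, because $V$ is quartic in $(\hX,A)$.

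The central charge removes the continuous spectrum, but it does not appear in the leading density of states. The coefficient in (\ref{weyl}) is independent of the windings, the radii and $\kappa$. The fermions enter it only through the factor $q$.

Confinement weakens rapidly as the cutoff is raised. By iv), an arbitrarily small fixed energy above the background pays for a spike whose length is exponential in $N$. By v), in the torus model the length is also at most exponential. Discreteness of the exact theory therefore cannot be deduced from an oscillator bound on the potential. This does not show that the exact quantum spectrum is continuous, since iv) concerns the potential only.

\section{Conclusion}

For the top-down regularization of the supermembrane on a torus, we proved the oscillator bound and compactness of the resolvent under condition (\ref{C}) alone. The proof covers every genus and every real-analytic truncation. For the 4D model on $T^6\times S^1$ it needs no gauge fixing term and allows any winding on the seventh circle. At large cutoff the eigenvalues obey the Weyl law (\ref{weyl}), whose exponent $27d/4$ replaces the upper bound $9d$ given by the oscillator. The best oscillator constant is exponentially small in the cutoff, and in the torus model its logarithm is of order exactly $-N$.

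For $g\ge2$ our lower bound on $M_N$ comes from a compactness argument and is not effective. Whether $M_N\ge e^{-CN}$ holds there remains open, as does the nature of the spectrum without a cutoff.

\begin{thebibliography}{99}
\bibitem{mim} M.~P. Garc\'\i a del Moral, J.~M. Pe\~na, A. Restuccia, \emph{The minimally immersed 4D supermembrane}, arXiv:0803.3385.
\bibitem{joselen} M.~P. Garc\'\i a del Moral, J.~M. Pe\~na, A. Restuccia, \emph{$N=1$ 4D supermembrane from 11D}, arXiv:0709.4632.
\bibitem{dwhn} B. de Wit, J. Hoppe, H. Nicolai, \emph{On the quantum mechanics of supermembranes}, Nucl. Phys. B305 (1988) 545.
\bibitem{dwln} B. de Wit, M. L\"uscher, H. Nicolai, \emph{The supermembrane is unstable}, Nucl. Phys. B320 (1989) 135.
\bibitem{dwpp} B. de Wit, K. Peeters, J. Plefka, \emph{Supermembranes with winding}, hep-th/9705225.
\bibitem{bgr03} L. Boulton, M.~P. Garc\'\i a del Moral, A. Restuccia, \emph{Discreteness of the spectrum of the compactified D=11 supermembrane with non-trivial winding}, hep-th/0211047.
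\bibitem{bellorin} J. Bellor\'\i n, A. Restuccia, \emph{D=11 supermembrane wrapped on calibrated submanifolds}, hep-th/0510259.
\bibitem{bgr11} L. Boulton, M.~P. Garc\'\i a del Moral, A. Restuccia, \emph{Spectral properties in supersymmetric matrix models}, arXiv:1011.4791.
\bibitem{br} L. Boulton, A. Restuccia, \emph{The heat kernel of the compactified D=11 supermembrane with non-trivial winding}, hep-th/0405216.
\bibitem{bgr08} L. Boulton, M.~P. Garc\'\i a del Moral, A. Restuccia, \emph{The supermembrane with central charges: (2+1)-D NCSYM, confinement and phase transition}, hep-th/0609054.
\bibitem{glr} M.~P. Garc\'\i a del Moral, P. Le\'on, A. Restuccia, \emph{On the large N convergence of the supermembrane matrix model}, arXiv:2606.07504.
\bibitem{loj} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa 18 (1964) 449.
\bibitem{milnor} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton University Press (1968), Theorems 4.8 and 5.11.
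\bibitem{le} L\^e D\~ung Tr\'ang, \emph{Some remarks on relative monodromy}, in Real and Complex Singularities (Oslo 1976), Theorem 1.1. See also D.~B. Massey, arXiv:1410.3312, Theorem 1.8.
\bibitem{simon83} B. Simon, \emph{Nonclassical eigenvalue asymptotics}, J. Funct. Anal. 53 (1983) 84.
\bibitem{aw} P. Austing, J.~F. Wheater, \emph{The convergence of Yang--Mills integrals}, JHEP 02 (2001) 028.
\bibitem{simon80} B. Simon, \emph{The classical limit of quantum partition functions}, Commun. Math. Phys. 71 (1980) 247; \emph{Functional Integration and Quantum Physics}, Academic Press (1979).
\bibitem{df} H. Donnelly, C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988) 161.
\bibitem{lin} F.-H. Lin, \emph{Nodal sets of solutions of elliptic and parabolic equations}, Comm. Pure Appl. Math. 44 (1991) 287.
\bibitem{mahler} K. Mahler, \emph{On some inequalities for polynomials in several variables}, J. London Math. Soc. 37 (1962) 341.
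\end{thebibliography}

\end{document}
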